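\documentclass{llncs}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Properties and Complexity of RAC Drawings\\ with One or Two Bends per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-bend RAC drawing} of a graph represents each edge by a polyline with at most $k$ bends, so that all crossings form right angles. Deciding whether a graph has such a drawing is known to be NP-hard for $k=0$, and it is trivial for $k \geq 3$, because three bends always suffice. We prove that the problem is NP-hard in the two remaining cases, $k=1$ and $k=2$. The result holds whether or not the drawings must be simple, and whether or not the crossing segments must be axis-parallel. As a by-product we show that, for $k\in\{1,2\}$, the graph $K_{a,b}$ has a $k$-bend RAC drawing for every $b$ exactly when $a \leq 4k$.
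\end{abstract}

\section{Introduction}\label{se:introduction}

Graph drawing beyond planarity studies drawings in which edges may cross, but only in prescribed ways; see~\cite{dlm} for a survey. One of its central models is that of \emph{right angle crossing drawings}, or \emph{RAC drawings}, introduced by Didimo, Eades, and Liotta~\cite{del}. Edges are polylines, and two segments may cross only if they are perpendicular. Every graph has a RAC drawing with three bends per edge~\cite{del}. The model therefore defines exactly three non-trivial graph classes, according to whether zero, one, or two bends per edge are allowed.

The density of these classes is well understood. Straight-line RAC graphs on $n$ vertices have at most $4n-10$ edges~\cite{del}. Linear bounds for one and two bends were proved by Arikushi et al.~\cite{afkmt}, and later work determined the leading terms $5n$ and $10n$~\cite{abfk,aprac,density}. Much less is known about recognition. Testing whether a graph has a straight-line RAC drawing is NP-hard~\cite{abs}, and in fact $\exists\mathbb{R}$-complete~\cite{schaefer}. With bends, there are positive results for $1$-planar graphs~\cite{bdlmm} and parameterized algorithms~\cite{bgrs}. However, the complexity of recognizing $1$-bend and $2$-bend RAC graphs has remained open (see, e.g.,~\cite{abfk,bgrs,dlm}), and to our knowledge no hardness result was available for either class.

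\smallskip
In this paper we prove that both problems are NP-hard. Our starting point is the NP-hardness proof for fan-planarity by Binucci et al.~\cite{fan}. They replace the edges of an input graph with dense gadgets, and use a density bound to show that every drawing of a gadget contains an uncrossable curve between its terminals, called a \emph{spine}. Erasing the rest of the gadgets leaves a drawing of the input graph. Bends are an obstacle to this plan, since an edge can turn in order to meet a spine at the right angle. We therefore do not ask for uncrossable spines. We color segments red or blue according to their slope, and we build a gadget whose spine can choose its color but cannot change it along the way. Spines of equal color do not cross, so the input graph splits into two planar graphs. Our contributions are as follows.

\smallskip\noindent$(i)$ We describe how many copies of a subgraph, all attached to the same vertices, can appear in a RAC drawing with $k \in \{1,2\}$ bends per edge (Section~\ref{se:flowers}). In a typical copy, a vertex is adjacent to at most $4k$ of the shared vertices. When it reaches this bound, its edges have a rigid color pattern.

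\smallskip\noindent$(ii)$ For every graph $G$ we construct a graph that has a $k$-bend RAC drawing if and only if $G$ is the union of two planar graphs (Section~\ref{se:thickness}).

\smallskip\noindent$(iii)$ We deduce that testing for a $k$-bend RAC drawing is NP-hard for $k=1$ and for $k=2$ (Section~\ref{se:hardness}). This determines all values of $k$ for which the problem is NP-hard.

\smallskip
Two ingredients of our drawings are adapted from earlier work. Ordering the rows by one planar graph and the columns by another is a standard technique in simultaneous embedding~\cite{ek,bdkw}. Placing vertices along a diagonal, with short oblique segments that lead to further horizontal and vertical tracks, is in the spirit of the dense drawings of Angelini et al.~\cite{aprac}.

Section~\ref{se:preliminaries} contains the definitions, and Section~\ref{se:conclusions} lists some open problems.

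\section{Preliminary definitions and results}\label{se:preliminaries}

All graphs are finite and simple. A \emph{$k$-bend RAC drawing} maps the vertices to distinct points and each edge to a chain of at most $k+1$ segments that joins its end-vertices and contains no other vertex. Two segments may share an endpoint if they are consecutive on an edge or if this endpoint is a vertex. Any other common point must be interior to both segments, and the two segments must then be perpendicular; we say that they \emph{cross}. By inserting flat bends at points that are not crossings, we may assume that each edge has exactly $k+1$ segments.

A drawing is \emph{simple} if any two edges have at most one common point. It is \emph{axis-parallel} if each crossing involves a horizontal and a vertical segment. We assume neither property unless we say so. A graph has \emph{thickness at most two} if its edges can be partitioned into two planar graphs.

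A segment is \emph{red} if its supporting line forms an angle in $[0,\pi/2)$ with the $x$-axis, and \emph{blue} if this angle is in $[\pi/2,\pi)$. Perpendicular segments have different colors, and there is only one perpendicular from a point to a line. This gives the first property.

\begin{property}\label{pr:colors}
In a RAC drawing, segments of the same color do not cross, and no segment crosses two segments that have a common endpoint.
\end{property}

The second property restates that $K_{3,3}$ is not a minor of a planar graph.

\begin{property}\label{pr:k33}
Let $Z$ be a set of three points of the plane. There are no three finite unions of segments $S_1,S_2,S_3$ such that each $S_i$ contains $Z$, each $S_i \setminus Z$ is connected and has $Z$ in its closure, and the sets $S_i\setminus Z$ are pairwise disjoint.
\end{property}

We also need a form of topological book embedding in which all edges have the same shape. Two disjoint pairs of numbers \emph{interleave} if exactly one number of the first pair lies between the numbers of the second pair.

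\begin{lemma}\label{le:slots}
Let $H$ be a planar graph with $n \geq 3$ vertices. There are pairwise disjoint non-empty intervals of integers $I(v)$, for $v \in V(H)$, and four integers $e_1,e_2,e_3,e_4$ for each edge $e=(u,v)$, all lying between $1$ and $12n-1$, such that:
\begin{itemize}
\item[(a)] the integers assigned to edges are all distinct, $e_1 \in I(u)$, $e_4 \in I(v)$, and $e_2,e_3$ belong to no interval;
\item[(b)] among all pairs of the form $\{e_1,e_2\}$ or $\{e_3,e_4\}$, no two interleave;
\item[(c)] among all pairs of the form $\{e_2,e_3\}$, no two interleave.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $H$ to a plane triangulation; the numbers given to the added edges will be left unused. Choose a point in each face, and draw a spanning tree of the dual graph on these points. For each edge not crossed by this tree, add an arc that starts at the point of an incident face, crosses the edge once, and stops immediately. For each vertex, add an arc that joins it to the point of an incident face. Since faces are discs, the arcs can be drawn so that the result is a tree. This tree crosses every edge exactly once and has every vertex as a leaf.

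Let $D$ be a thin closed neighborhood of the tree, which is a disc. An edge $e=(u,v)$ leaves $D$ near $u$, enters and leaves $D$ near its crossing with the tree, and enters $D$ near $v$. Call these boundary points $e_1,e_2,e_3,e_4$. The points near one vertex are consecutive on the boundary of $D$. Number all $4(3n-6)$ points along this boundary without splitting any such group. This gives (a). The pairs in (b) are joined by disjoint arcs outside $D$, and those in (c) by disjoint arcs inside $D$.\qed
\end{proof}

\section{Repeated Subgraphs in RAC Drawings}\label{se:flowers}

Throughout the rest of the paper, $k \in \{1,2\}$. Let $Q$ be a graph whose vertices are divided into \emph{hubs} and \emph{inner vertices}, with no edge between two hubs. An edge incident to a hub is a \emph{hub edge}. The \emph{flower} $Q^N$ consists of $N$ copies of $Q$, called \emph{petals}, that share their hubs and are otherwise disjoint.

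In this section $F$ is a union of $q \geq 1$ copies of $Q^N$ that pairwise share only hubs, and $\Gamma$ is a $k$-bend RAC drawing of $F$. Orient the edges of $Q$ arbitrarily; this gives a direction to every segment of $\Gamma$. A \emph{type} is an edge of $Q$ together with one of the $k+1$ positions of a segment along it. There are $T=(k+1)|E(Q)|$ types, and each petal has one segment of each type. We assume that
\begin{equation}\label{eq:N}
N \geq 3\,(6qT)^{2T}.
\end{equation}

We first find petals in which each type is either crossed in a uniform way or not crossed by the other chosen petals at all.

\begin{lemma}\label{le:selection}
In each flower one can select three petals, and declare some types \emph{pierced} in that flower, so that the following hold.
\begin{itemize}
\item[(a)] The three selected segments of a pierced type have the same direction, and one segment of $\Gamma$ crosses all three.
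\item[(b)] A selected segment of a non-pierced type crosses no segment of any other selected petal, of the same flower or of a different one.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M=2(3qT)^2$. We process each flower separately, starting with the set $I$ of all its petals and with no pierced type. Suppose that a segment $\sigma$ of $\Gamma$ crosses at least $|I|/M$ segments of one non-pierced type $\tau$ in the petals of $I$. These segments are perpendicular to $\sigma$, so at least half of them have the same direction. Keep in $I$ only their petals, declare $\tau$ pierced, and repeat. There are at most $T$ steps, and each divides $|I|$ by at most $2M=(6qT)^2$. By~(\ref{eq:N}), the final set $I$ has at least three petals. Any three of them satisfy (a).

Now select an ordered triple of distinct petals from the final set of each flower, uniformly and independently at random. Consider two of the $3q$ selected petals, $A$ and $B$, a type $\tau$ that is not pierced in the flower of $A$, and any type $\tau'$. Let $I$ be the final set of the flower of $A$. Once $B$ is fixed, its segment of type $\tau'$ crosses the segment of type $\tau$ in fewer than $|I|/M$ petals of $I$, while $A$ is uniform among at least $|I|-1 \geq |I|/2$ petals. Hence these two segments cross with probability less than $2/M$. There are at most $(3qT)^2=M/2$ such events, so with positive probability none occurs. This proves (b).\qed
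\end{proof}

Fix a selection as in Lemma~\ref{le:selection}. From now on, statements about types and edges of $Q$ refer to one given flower. By Lemma~\ref{le:selection}(a), a pierced type has a well-defined color. By Property~\ref{pr:colors}, a type incident to a hub is never pierced.

For a color $c$, an edge of $Q$ is \emph{$c$-safe} if all its pierced types have color $c$. An edge with at most one pierced type is safe for at least one color, and an edge with no pierced type is safe for both. Property~\ref{pr:colors} and Lemma~\ref{le:selection}(b) give the following.

\begin{corollary}\label{co:safe}
Two $c$-safe edges that belong to distinct selected petals, of the same flower or of different ones, do not cross.
\end{corollary}

The next two lemmas bound the two ways in which an edge can leave an inner vertex.

\begin{lemma}\label{le:twohubs}
Let $C$ be a connected subgraph of $Q$ formed by inner vertices and $c$-safe edges. Then $C$ is joined by $c$-safe edges to at most two hubs.
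\end{lemma}
\begin{proof}
Suppose that $C$ is joined by $c$-safe edges to a set $Z$ of three hubs. In each selected petal take the drawing of $C$ and of three such edges. Each of these three sets stays connected when $Z$ is removed. By Corollary~\ref{co:safe} they meet only in $Z$, contrary to Property~\ref{pr:k33}.\qed
\end{proof}

\begin{lemma}\label{le:ports}
At most four pierced types are incident to an inner vertex.
\end{lemma}
\begin{proof}
Otherwise an inner vertex is incident to three pierced types of the same color. Let $z_1,z_2,z_3$ be its three selected copies. For each of the three types $\tau$, let $\sigma_\tau$ be a segment that crosses its selected segments. The \emph{comb} of $\tau$ consists of the parts of these segments between the points $z_i$ and $\sigma_\tau$, together with the part of $\sigma_\tau$ between the extreme crossing points. A comb is a tree with leaves $z_1,z_2,z_3$. All its other points are interior points of the segments that form it.

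We claim that the combs of two of these types $\tau,\tau'$ meet only in $z_1,z_2,z_3$. The two types have the same color, so they are not perpendicular. If they are not parallel either, then no segment of one comb is parallel or perpendicular to a segment of the other, and the claim follows.

If they are parallel, let $d$ be the direction in which the segments of type $\tau$ leave the points $z_i$. Segments do not overlap, so those of type $\tau'$ leave in direction $-d$. Thus the points $z_i$ lie strictly between the parallel lines supporting $\sigma_\tau$ and $\sigma_{\tau'}$. In particular, $\sigma_\tau$ avoids the comb of $\tau'$ and vice versa. The remaining parts of the two combs are parallel and cannot cross. The claim follows again, and the three combs contradict Property~\ref{pr:k33}.\qed
\end{proof}

We can now show that $4k$ hub edges use up all the freedom of an inner vertex.

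\begin{lemma}\label{le:saturated}
Let $x$ be an inner vertex adjacent to at least $4k$ hubs. Then:
\begin{itemize}
\item[(a)] $x$ is adjacent to exactly $4k$ hubs;
\item[(b)] for each color $c$, exactly two hub edges of $x$ are $c$-safe;
\item[(c)] if an edge joins $x$ to an inner vertex, its type incident to $x$ is not pierced.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{le:twohubs}, at most two hub edges of $x$ are safe for each color.

Let $k=1$. A hub edge has at most one pierced type, namely the one at $x$, so it is safe for some color. Hence there are exactly four hub edges, two for each color, and none is safe for both. Thus all four are pierced at $x$.

Let $k=2$, and let $S$ be the set of hub edges of $x$ that are not pierced at $x$. By Lemma~\ref{le:ports}, at most four hub edges of $x$ lie outside $S$, so $|S| \geq 4$. In an edge of $S$ only the middle type can be pierced, so this edge is safe for some color. Hence $|S|=4$, with two edges for each color, and there are exactly four further hub edges, all pierced at $x$.

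In both cases (a) and (b) hold, and four hub edges are pierced at $x$. Lemma~\ref{le:ports} now gives (c).\qed
\end{proof}

For a vertex $x$ as in Lemma~\ref{le:saturated}, we call the two hubs joined to $x$ by $c$-safe edges the \emph{$c$-pair} of $x$.

\section{RAC Drawings with Bends and Thickness Two}\label{se:thickness}

We now define a graph $Q_k$, whose flower will replace an edge. Its hubs include five vertices $h_0,\dots,h_4$, and $h_0,h_4$ are its \emph{terminals}. Nine pairs of hubs $\beta_0,\dots,\beta_8$ are called \emph{bars}. The odd bars are
\[
\beta_1=\{h_0,h_1\},\quad \beta_3=\{h_1,h_2\},\quad \beta_5=\{h_2,h_3\},\quad \beta_7=\{h_3,h_4\},
\]
and each of the five even bars consists of two new hubs. There are eight inner vertices $x_0,\dots,x_7$, called \emph{joints}, and $x_j$ is adjacent to the four hubs of $\beta_j \cup \beta_{j+1}$. For $j=1,\dots,7$, the two joints $x_{j-1},x_j$ of the bar $\beta_j$ are connected by a \emph{link}. The rest of the construction depends on $k$.
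\begin{itemize}
\item If $k=1$, the $j$-th link is a path $x_{j-1},m_j,x_j$. Here $m_j$ is a new inner vertex, which is also adjacent to one new hub.
\item If $k=2$, the $j$-th link is the edge $(x_{j-1},x_j)$. In addition, each joint is adjacent to four new hubs, called its \emph{private hubs}.
\end{itemize}
In both cases every joint is adjacent to exactly $4k$ hubs. The graph $Q_1$ has $53$ edges and $Q_2$ has $71$, so the number $T$ of types is $106$ or $213$.

Let $G$ be a graph with $n \geq 3$ vertices, $q$ edges, and no isolated vertex, and let $N=3(6qT)^{2T}$. The graph $F_k(G)$ is obtained by replacing each edge $(u,v)$ of $G$ with a new copy of the flower $Q_k^N$, in which $h_0=u$ and $h_4=v$.

The first lemma finds a spine of a single color in each flower.

\begin{lemma}\label{le:spine}
Consider a $k$-bend RAC drawing of $F_k(G)$ and a selection as in Lemma~\ref{le:selection}. For each flower there is a color $c$ such that all edges of the path $h_0,x_1,h_1,x_3,h_2,x_5,h_3,x_7,h_4$ are $c$-safe.
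\end{lemma}
\begin{proof}
Lemma~\ref{le:saturated} applies to every joint. We first show that, for each $j=1,\dots,7$, the $j$-th link is safe for some color $c_j$.

If $k=2$, the link is an edge whose first and last types are not pierced, by Lemma~\ref{le:saturated}(c). Hence it is safe for some color.

If $k=1$, each of the two edges of the link is not pierced at its joint, so each is safe for some color. The hub edge of $m_j$ is also safe for some color $c'$. If an edge of the link were $c'$-safe, it would be joined by $c'$-safe edges to three hubs: the $c'$-pair of its joint and the hub of $m_j$. This contradicts Lemma~\ref{le:twohubs}. Thus both edges of the link are safe for the color different from $c'$.

Applying Lemma~\ref{le:twohubs} to the link, we see that $x_{j-1}$ and $x_j$ have the same $c_j$-pair. If $j$ is odd, the only hubs adjacent to both joints are those of $\beta_j$. Hence $\beta_j$ is the $c_j$-pair of both.

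Now let $j \in \{2,4,6\}$. The $c_{j-1}$-pair of $x_{j-1}$ is $\beta_{j-1}$, and it contains the hub $h_{j/2-1}$, which is not adjacent to $x_j$. Therefore $c_j \neq c_{j-1}$. Likewise, the $c_{j+1}$-pair of $x_j$ is $\beta_{j+1}$, and it contains $h_{j/2+1}$, which is not adjacent to $x_{j-1}$. Therefore $c_j \neq c_{j+1}$. Since there are only two colors, $c_1=c_3=c_5=c_7$, and the statement holds for this color.\qed
\end{proof}

\begin{lemma}\label{le:soundness}
If $F_k(G)$ has a $k$-bend RAC drawing, then $G$ has thickness at most two.
\end{lemma}
\begin{proof}
For each edge $(u,v)$ of $G$, take the path of Lemma~\ref{le:spine} in one selected petal of its flower, and give $(u,v)$ the color $c$ of that lemma. The drawing of this path contains a simple arc from $u$ to $v$, which avoids all other vertices of $G$. Call it the \emph{spine} of $(u,v)$. The paths chosen for distinct edges share no vertex other than terminals. By Corollary~\ref{co:safe}, two spines of the same color can thus meet only at a common end-vertex. Hence the spines of each color form a planar drawing.\qed
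\end{proof}

For the converse we give an explicit drawing. It works for every value of $N$.

\begin{lemma}\label{le:completeness}
If $G$ has thickness at most two, then $F_k(G)$ has a simple axis-parallel $k$-bend RAC drawing.
\end{lemma}
\begin{proof}
Partition $G$ into two planar spanning subgraphs $G_1$ and $G_2$, and apply Lemma~\ref{le:slots} to both. We use the numbers of $G_1$ as $y$-coordinates and those of $G_2$ as $x$-coordinates. Let $W=12n$.

\smallskip\noindent{\em Routes.}
The \emph{box} of a vertex $v$ is the rectangle spanned by its two intervals, enlarged by $1/3$ on each side. Place $v$ at the center of its box. For an edge $e=(u,v)$ of $G_1$, define
\[
\begin{array}{lll}
p_1=(W+|e_1-e_2|,\,e_1),\quad & p_3=(-|e_2-e_3|,\,e_2),\quad & p_5=(W+|e_3-e_4|,\,e_3),\\[2pt]
p_2=(W+|e_1-e_2|,\,e_2), & p_4=(-|e_2-e_3|,\,e_3), & p_6=(W+|e_3-e_4|,\,e_4).
\end{array}
\]
The \emph{route} of $e$ starts on the right side of the box of $u$ at height $e_1$, has corners $p_1,\dots,p_6$, and ends on the right side of the box of $v$ at height $e_4$. It has seven pieces, alternately horizontal and vertical. Also let $p_0=(W+\frac12,e_1)$ and $p_7=(W+\frac12,e_4)$. We call $p_j$ the \emph{reference point} of the joint $x_j$. Edges of $G_2$ are treated in the same way with the two coordinates exchanged, here and in all later steps.

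By Lemma~\ref{le:slots}(a), no route enters a box. By (b) and (c), the routes of $G_1$ are simple and pairwise disjoint, since a pair nested in another one turns closer to the square $[0,W]^2$. The same holds for $G_2$. A route of $G_1$ meets a route of $G_2$ only inside this square, where the first is horizontal and the second is vertical. All routes run on integer grid lines, and all reference points lie outside the square.

\smallskip\noindent{\em Bars and hubs.}
Let $\rho=1/10$ and consider an edge of $G_1$. Represent $\beta_1,\dots,\beta_7$ by the seven pieces of its route, each prolonged by $\rho$ beyond every corner. Represent $\beta_0$ and $\beta_8$ by vertical segments of length $2\rho$ centered at $p_0$ and $p_7$. Thus $\beta_j$ and $\beta_{j+1}$ cross at $p_j$.

Place the two hubs of a vertical bar on its supporting line, at distance $\rho$ beyond its two ends. For $j=1,2,3$, place $h_j$ at the height of the midpoint of $\beta_{2j}$ and at distance $2\rho$ from it, on the side towards which $\beta_{2j-1}$ and $\beta_{2j+1}$ were prolonged. Each end of each bar now has one hub of that bar lying beyond it; for the ends on boxes these hubs are $u$ and $v$.

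\smallskip\noindent{\em Petals.}
Let $\varepsilon=\rho/(1000N)$. In the $i$-th petal, $1 \leq i \leq N$, place $x_j$ at
\[
p_j+\varepsilon\,(4i+2a_j,\;4i+2b_j).
\]
Here $b_j=1$ if $p_j$ is the right one of the two reference points on its horizontal bar, and $a_j=1$ if $p_j$ is the upper one of two reference points on its vertical bar. In all other cases these values are $0$. Below we draw the edges associated with a horizontal bar. The rules for a vertical bar are obtained by exchanging the coordinates. We write $x$ for the position of a joint of the bar in some petal, and $p$ for its reference point.
\begin{enumerate}
\item \emph{Edges to the hubs of the bar.} If $k=1$, the edge from $x$ to such a hub runs horizontally until it meets the vertical line through the corresponding end of the bar, and then goes straight to the hub. If $k=2$, it first goes to $x+\varepsilon(\frac12,\frac14)$ for the right end, or to $x-\varepsilon(\frac12,\frac14)$ for the left end, and continues from there in the same way.
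\item \emph{Links.} Let $x$ be the left and $x'$ the right joint of the bar in the same petal, so that $x'$ is higher than $x$ by $2\varepsilon$. The link goes from $x$ to $x+\varepsilon(\frac32,1)$, then horizontally to $x'-\varepsilon(\frac32,1)$, and then to $x'$. If $k=1$, its middle vertex is placed at $x+(\rho/2,\varepsilon)$. The hub edge of this vertex goes vertically up to height $\rho/8$ above the bar, and then straight to its hub, placed at $p+(\rho/2,\rho/4)$.
\item \emph{Private hubs, for $k=2$.} Two private hubs of the joint are placed at $p+(\rho/2,-\rho/4)$ and $p-(\rho/2,-\rho/4)$. The edge to the first goes to $x+(\rho/2,0)$, then down to distance $\rho/8$ below the bar, and then straight to the hub. The edge to the second goes to $x-(\rho/2,0)$, then up to distance $\rho/8$ above the bar, and then straight to the hub. The other two private hubs are handled by the rule for the vertical bar.
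\end{enumerate}
Every edge has at most $k$ bends. The segments that run along a bar stay within distance $\rho/100$ of its line, and the whole flower stays within distance $3\rho$ of its route and its two boxes.

\smallskip\noindent{\em Crossings.}
There are two kinds of oblique segments, and we show that neither is crossed.

The first kind ends at a hub. Such segments form fans, each contained in a triangle with apex at the hub. These triangles lie inside the boxes, or beyond the prolonged ends of the bars, or next to a reference point at distance between $\rho/8$ and $\rho/4$ from a bar. They are disjoint apart from common hubs. No other segment meets them, except for the preceding segments of the same edges, which end on their bases.

The second kind is incident to a joint $x$, and lies in the square of half-side $8\varepsilon/5$ centered at $x$. Measured in units of $\varepsilon$, the segments along a horizontal bar have heights $4i$ and $4i\pm\frac14$ (left joints), $4i+1$ (links), and $4i+2$ and $4i+2\pm\frac14$ (right joints). The same holds for the abscissas along a vertical bar. Hence only edges incident to $x$ meet the square. Take $x$ as the origin. Apart from segments on the axes, the upper right quadrant contains at most the following: a segment to $(\frac12,\frac14)$ continued rightwards, a segment to $(\frac32,1)$ continued rightwards, and the mirror images of these two in the diagonal. The four slopes are $\frac12<\frac23<\frac32<2$, and these polylines meet only at $x$. The lower left quadrant is symmetric, and the other two quadrants are empty.

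The listed heights also show that segments along a bar do not overlap and do not pass through bends or vertices of other edges. The segments perpendicular to a bar in Rules 2 and 3 are $4\varepsilon$ apart, so the same holds for them. Thus all crossings are proper crossings of a horizontal and a vertical segment.

\smallskip\noindent{\em Simplicity.}
Only the edges of Rule 3 can be crossed in more than one segment. Two such edges to the same hub do not cross, because their first bends differ by a multiple of $(4\varepsilon,4\varepsilon)$ and they turn right-then-down, left-then-up, up-then-left, or down-then-right. Two such edges to different hubs can cross only in their first segments. It follows that any two edges cross at most once.

It remains to consider adjacent edges. Edges that share any other hub have parallel crossable segments, unless that hub is a vertex of $G$. In that case they leave its box rightwards or upwards, and do not cross. Edges that share the middle vertex of a link meet only there. Edges that share a joint do not cross in the square examined above. Outside the square they could cross only on a second segment of Rule 3, but this segment turns away from the other edges of the joint that run along the same half of the bar. Hence the drawing is simple.\qed
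\end{proof}

Lemmas~\ref{le:soundness} and~\ref{le:completeness} together give the following theorem.

\begin{theorem}\label{th:equivalence}
For $k \in \{1,2\}$, the following are equivalent: $G$ has thickness at most two; $F_k(G)$ has a $k$-bend RAC drawing; $F_k(G)$ has a simple axis-parallel $k$-bend RAC drawing.
\end{theorem}

The same lemmas show that the number $4k$ cannot be replaced by any other. This does not follow from the density bounds $5n$ and $10n$.

\begin{corollary}\label{co:bipartite}
For $k \in \{1,2\}$, the graph $K_{a,b}$ has a $k$-bend RAC drawing for every $b$ if and only if $a \leq 4k$.
\end{corollary}
\begin{proof}
The copies of one joint and its hubs form a $K_{4k,N}$, and Lemma~\ref{le:completeness} draws it for every $N$. Conversely, $K_{a,N}$ is the flower of a star with $a$ hubs. If $N$ satisfies~(\ref{eq:N}) with $q=1$ and this flower has a $k$-bend RAC drawing, then $a \leq 4k$ by Lemma~\ref{le:saturated}(a).\qed
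\end{proof}

\section{Complexity of the $k$-bend RAC Testing Problem}\label{se:hardness}

The \emph{$k$-bend RAC testing} problem asks whether a given graph has a $k$-bend RAC drawing; no embedding is prescribed. We reduce from the problem of deciding whether a graph has thickness at most two, which Mansfield proved to be NP-complete~\cite{mansfield}.

\begin{theorem}\label{th:hardness}
Both $1$-bend RAC testing and $2$-bend RAC testing are NP-hard. They remain NP-hard if the drawing is required to be simple, axis-parallel, or both.
\end{theorem}
\begin{proof}
Let $G$ be a graph with $q$ edges. We may assume that it has at least three vertices and none of them is isolated. The graph $F_k(G)$ consists of $qN$ copies of the fixed graph $Q_k$, where $N=3(6qT)^{2T}$ and $T \leq 213$ does not depend on $G$. Hence $F_k(G)$ can be constructed in polynomial time. By Theorem~\ref{th:equivalence}, it has a drawing of any one of the four kinds in the statement if and only if $G$ has thickness at most two.\qed
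\end{proof}

Recall that straight-line RAC testing is NP-hard~\cite{abs} and that every graph has a $3$-bend RAC drawing~\cite{del}. We obtain a classification for all values of $k$.

\begin{corollary}
The $k$-bend RAC testing problem is NP-hard for $k \in \{0,1,2\}$, and every instance is positive for $k \geq 3$.
\end{corollary}

\section{Conclusions and Open Problems}\label{se:conclusions}

We proved that recognizing $1$-bend RAC graphs and recognizing $2$-bend RAC graphs are NP-hard, by forcing a spine of a single color in each edge gadget. We made no attempt to reduce the degree of the polynomial in~(\ref{eq:N}). Both problems belong to $\exists\mathbb{R}$, since the conditions on the coordinates of vertices and bends are semialgebraic. We have not shown that they belong to NP. The following questions remain.

\begin{itemize}
\item Are the two problems in NP, or are they $\exists\mathbb{R}$-complete, as in the straight-line case~\cite{schaefer}?
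\item Are they NP-hard for graphs of bounded degree? Our hubs have very large degree.
\item Is it NP-hard to distinguish graphs that have a $1$-bend RAC drawing from graphs that need three bends?
\end{itemize}

{\small
\begin{thebibliography}{99}

\bibitem{abfk}
Angelini, P., Bekos, M.A., F\"orster, H., Kaufmann, M.: On RAC drawings of graphs with one bend per edge. Theoretical Computer Science 828--829, 42--54 (2020)

\bibitem{aprac}
Angelini, P., Bekos, M.A., Katheder, J., Kaufmann, M., Pfister, M., Ueckerdt, T.: Axis-parallel right angle crossing graphs. In: Proc.\ ESA 2023

\bibitem{abs}
Argyriou, E.N., Bekos, M.A., Symvonis, A.: The straight-line RAC drawing problem is NP-hard. Journal of Graph Algorithms and Applications 16(2), 569--597 (2012)

\bibitem{afkmt}
Arikushi, K., Fulek, R., Keszegh, B., Mori\'c, F., T\'oth, C.D.: Graphs that admit right angle crossing drawings. Computational Geometry 45(4), 169--177 (2012)

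\bibitem{bdlmm}
Bekos, M.A., Didimo, W., Liotta, G., Mehrabi, S., Montecchiani, F.: On RAC drawings of 1-planar graphs. Theoretical Computer Science 689, 48--57 (2017)

\bibitem{bdkw}
Bekos, M.A., van Dijk, T.C., Kindermann, P., Wolff, A.: Simultaneous drawing of planar graphs with right-angle crossings and few bends. Journal of Graph Algorithms and Applications 20(1), 133--158 (2016)

\bibitem{fan}
Binucci, C., Di Giacomo, E., Didimo, W., Montecchiani, F., Patrignani, M., Tollis, I.G.: Properties and complexity of fan-planarity. arXiv:1406.5299 (2014)

\bibitem{bgrs}
Brand, C., Ganian, R., R\"oder, S., Schager, F.: Fixed-parameter algorithms for computing RAC drawings of graphs. In: Proc.\ GD 2023

\bibitem{del}
Didimo, W., Eades, P., Liotta, G.: Drawing graphs with right angle crossings. Theoretical Computer Science 412(39), 5156--5166 (2011)

\bibitem{dlm}
Didimo, W., Liotta, G., Montecchiani, F.: A survey on graph drawing beyond planarity. ACM Computing Surveys 52(1) (2019). arXiv:1804.07257

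\bibitem{ek}
Erten, C., Kobourov, S.G.: Simultaneous embedding of planar graphs with few bends. Journal of Graph Algorithms and Applications 9(3), 347--364 (2005)

\bibitem{density}
Kaufmann, M., Klemz, B., Knorr, K., Reddy, M.M., Schr\"oder, F., Ueckerdt, T.: The density formula: one lemma to bound them all. In: Proc.\ GD 2024. arXiv:2311.06193

\bibitem{mansfield}
Mansfield, A.: Determining the thickness of graphs is NP-hard. Mathematical Proceedings of the Cambridge Philosophical Society 93(1), 9--23 (1983)

\bibitem{schaefer}
Schaefer, M.: RAC-drawability is $\exists\mathbb{R}$-complete. In: Proc.\ GD 2021

\end{thebibliography}
}

\end{document}
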